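\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Sigmap}{\Sigma_{\perp}}
\newcommand{\of}{\overline{f}}
\newcommand{\uf}{\underline{f}}
\newcommand{\fopt}{f^\star}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

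\title[Iterated-logarithm laws for convex hulls: a short proof]{A short proof of the iterated-logarithm laws \\ for convex hulls of random walks with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60G50 (Primary), 60D05, 60F15, 52A22 (Secondary)}
\keywords{Random walk; convex hull; intrinsic volumes; Steiner formula; Strassen's theorem; law of the iterated logarithm.}

\begin{document}

\begin{abstract}
We give a short proof of the laws of the iterated logarithm, due to Cygan, Sandri\'c, \v{S}ebek and Wade, for the intrinsic volumes of the convex hull of a random walk with finite variance and non-zero drift. The Steiner formula shows that the $k$th intrinsic volume of a long, thin convex body is approximately the integral of the $(k-1)$th intrinsic volumes of its cross-sections. This lets us apply Strassen's theorem directly, with no zero--one law, and it gives a variational formula for every limiting constant. The planar constant is then evaluated by the triangle and Cauchy--Schwarz inequalities in $L^2$.
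\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

The intrinsic volumes of the convex hull of a random walk, which include its volume and, up to constants, its surface area and mean width, measure how far the walk has spread; see~\cite{majumdar} for background on random convex hulls. Laws of the iterated logarithm (LILs) for such quantities go back to L\'evy~\cite{levy} and Khoshnevisan~\cite{khoshnevisan} when there is no drift. When there is a drift, the hull grows at different rates along and across it. Distributional limits in that case were found by Wade and Xu~\cite{wx} in the plane, and in higher dimensions in~\cite{css}. The corresponding LILs were proved by Cygan, Sandri\'c, \v{S}ebek and Wade~\cite{cssw}. Our purpose is to prove their two main theorems by a more direct argument.

Let $Z, Z_1, Z_2, \ldots$ be i.i.d.\ in $\R^d$, with law $\cL_Z$. Put $S_0 := \0$, $S_n := Z_1 + \cdots + Z_n$, and $\cH_n := \hull \{ S_0, \ldots, S_n \}$. Our standing assumption is the following.
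\begin{description}
\item[(M)] $\Exp ( \| Z \|^2 ) < \infty$, and the drift $\mu := \Exp Z$ is non-zero.
\end{description}
For example, if $d=2$ and $Z$ has identity covariance, it is shown in~\cite{cssw} that
\begin{equation}
\label{eq:area-lil}
\limsup_{n \to \infty} \frac{\mathrm{area} (\cH_n)}{n^{3/2} \sqrt{\log \log n}} = \frac{\| \mu \|}{\sqrt{6}}, \quad \text{a.s.}
\end{equation}

For the general statement, let $\fC_d$ be the space of non-empty compact convex subsets of $\R^d$, with the Hausdorff metric $\rho_H$. Let $\cB_d$ be the closed unit ball and $\kappa_d$ its volume, with $\kappa_0 := 1$. The intrinsic volumes $V_0, \ldots, V_d$ are defined by the \emph{Steiner formula}
\begin{equation}
\label{eq:steiner}
V_d ( C + r \cB_d ) = \sum_{k=0}^d r^{d-k} \kappa_{d-k} V_k (C), \quad C \in \fC_d, \ r > 0,
\end{equation}
in which $V_d$ is Lebesgue measure and $V_0 (C) = 1$. We set $V_k (\emptyset) := 0$. Besides~\eqref{eq:steiner}, we use two textbook facts~\cite[\S\S 1.8, 4.2, 5.1]{schneider}: volume and Minkowski addition are continuous on $\fC_d$; and $V_k (C) \geq 0$, with strict inequality exactly when $\dim C \geq k$.

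Let $L$ be the smallest linear subspace of $\R^d$ that contains $Z$ a.s. The walk is called \emph{genuinely $d$-dimensional} if $L = \R^d$, as happens when $Z$ has positive definite covariance.

\begin{theorem}
\label{thm:lil}
Assume \textup{(M)}, and let $k \in \{1, \ldots, d\}$. There is a constant $\Lambda (d,k,\cL_Z) \in [0,\infty)$ for which
\begin{equation}
\label{eq:lil}
\limsup_{n \to \infty} \frac{V_k (\cH_n)}{\sqrt{2^{k-1} n^{k+1} (\log \log n)^{k-1}}} = \Lambda (d,k,\cL_Z), \quad \text{a.s.}
\end{equation}
The constant is positive if and only if $k \leq \dim L$. In particular, it is positive for every $k$ if the walk is genuinely $d$-dimensional.
\end{theorem}

To describe the constants, choose orthonormal coordinates in which $\mu = (\| \mu \|, 0, \ldots, 0)$; this does not affect intrinsic volumes. For $d \geq 2$, write $Z = (Z^\parallel, Z^\perp) \in \R \times \R^{d-1}$. Then $Z^\perp$ has mean zero, and we denote its covariance matrix by $\Sigmap$. Let $U_m$ be the set of absolutely continuous $f : [0,1] \to \R^m$ with $f(0) = \0$ and $\int_0^1 \| f'(t) \|^2 \ud t \leq 1$. For continuous $f : [0,1] \to \R^{d-1}$, for $C \in \fC_d$, and for $t \in \R$, define
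\[
H(f) := \hull \{ (s, f(s)) : 0 \leq s \leq 1 \}, \qquad C|_t := \{ y \in \R^{d-1} : (t,y) \in C \} .
\]

\begin{theorem}
\label{thm:constants}
Assume \textup{(M)}. The constants in~\eqref{eq:lil} have the following values.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $d \geq 2$ and $1 \leq k \leq d$,
\begin{equation}
\label{eq:constant}
\Lambda (d,k,\cL_Z) = \| \mu \| \max_{f \in U_{d-1}} \int_0^1 V_{k-1} \bigl( \Sigmap^{1/2} ( H(f)|_t ) \bigr) \ud t .
\end{equation}
\item For $d \geq 2$, we have $\Lambda (d,d,\cL_Z) = \lambda_d \| \mu \| \sqrt{\det \Sigmap}$, where
\[
\lambda_d := \sup_{f \in U_{d-1}} V_d ( H(f) ) \in (0,\infty) .
\]
Moreover, $\lambda_2 = \sqrt{3}/6$.
\item For all $d$, we have $\Lambda (d,1,\cL_Z) = \| \mu \|$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\alph*), wide]
\item Theorem~\ref{thm:lil} and parts (ii) and (iii) of Theorem~\ref{thm:constants} contain Theorems~1.1 and~1.2 of~\cite{cssw}. The exact criterion for positivity and the formula~\eqref{eq:constant} for $1 < k < d$ are not given there. The formula shows that every constant depends on $\cL_Z$ only through $\| \mu \|$ and $\Sigmap$.

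\item The obstacle in Theorem~\ref{thm:lil} is that, for $k<d$, the functional $V_k$ has no scaling rule under maps that stretch different directions by different factors. In~\cite{cssw} the $\limsup$ is bounded above and below by comparison with boxes. It is then shown to be deterministic by a new zero--one law, whose proof analyses how the faces of $\cH_n$ change when the first few increments are permuted. We replace all of this by Lemma~\ref{lem:sections}. That zero--one law also applies to other functionals and to walks of infinite variance, and we do not reprove it.

\item The value of $\lambda_2$ is obtained in~\cite[\S 5]{cssw} by successive reductions to bridges, non-negative bridges, and concave bridges. It also follows from a large-deviations result stated by Akopyan and Vysotsky~\cite{av} and proved by Vysotsky~\cite{vysotsky}, using convexification of curves and the Euler--Lagrange equations. Our proof bounds the area for an arbitrary function directly.
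\end{enumerate}
\end{remarks}

The rest of the article is arranged as follows. Section~\ref{sec:strassen} recalls Strassen's theorem, which is our only probabilistic input apart from the strong law of large numbers, and applies it to the hull. Section~\ref{sec:sections} proves the geometric lemma and deduces both theorems, except for the value of $\lambda_2$. That value is found in Section~\ref{sec:planar}.

\section{Strassen's law and the rescaled hull}
\label{sec:strassen}

Set $\ell (n) := \sqrt{2 n \log \log n}$ for $n \geq 3$, so that the denominator in~\eqref{eq:lil} is $n \ell(n)^{k-1}$. We use the classical functional LIL for centred walks in the following form.

\begin{theorem}[Strassen's LIL]
\label{thm:strassen}
Let $X_1, X_2, \ldots$ be i.i.d.\ in $\R^m$, with mean zero, finite second moment, and covariance matrix $\Gamma$. Let $g_n : [0,1] \to \R^m$ take the value $(X_1 + \cdots + X_i)/\ell(n)$ at $i/n$, for $0 \leq i \leq n$, and be affine between these points. Then, a.s., the sequence $(g_n)$ is relatively compact in the uniform norm, with set of limit points $\Gamma^{1/2} U_m$.
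\end{theorem}

Strassen~\cite{strassen} proved this for walks with $m=1$ and for Brownian motion in all dimensions. The strong invariance principles of~\cite{philipp,einmahl} transfer it to walks in $\R^m$. Singular $\Gamma$ is covered by working in the range of $\Gamma$.

For $d \geq 2$, rescale the hull by setting
\[
K_n := \diag \bigl( \| \mu \| n, \ell(n), \ldots, \ell(n) \bigr)^{-1} \cH_n .
\]
Scaling the two directions separately is an idea from~\cite{wx}. The next observation is essentially that of~\cite[\S 3]{cssw}, and we include its short proof.

\begin{proposition}
\label{prop:hull}
Assume \textup{(M)} and $d \geq 2$. Then, a.s., the sequence $(K_n)$ is relatively compact in $\fC_d$, with set of limit points $\{ H ( \Sigmap^{1/2} f ) : f \in U_{d-1} \}$.
\end{proposition}

\begin{proof}
Interpolating the rescaled walk linearly, we see that $K_n$ is the convex hull of the curve $t \mapsto (u_n (t), g_n (t))$, $0 \leq t \leq 1$. Here $g_n$ is as in Theorem~\ref{thm:strassen} with $X_i = Z_i^\perp$, and $u_n$ interpolates the values $u_n (i/n) = S_i^\parallel / (\| \mu \| n)$. By the strong law,
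\[
\delta_n := \sup_{0 \leq t \leq 1} | u_n (t) - t | = \frac{1}{\| \mu \| n} \max_{0 \leq i \leq n} \bigl| S_i^\parallel - i \| \mu \| \bigr| \to 0, \quad \text{a.s.}
\]
Comparing convex combinations with the same times and weights gives
\[
\rho_H ( K_n, H(g) ) \leq \delta_n + \sup_{0 \leq t \leq 1} \| g_n (t) - g(t) \|
\]
for every continuous $g : [0,1] \to \R^{d-1}$. So $K_n \to H(g)$ along any subsequence on which $g_n \to g$, and Theorem~\ref{thm:strassen} gives the result.
\end{proof}

\section{Intrinsic volumes of long, thin bodies}
\label{sec:sections}

The following deterministic lemma recovers the asymptotics of $V_k (\cH_n)$ from those of $K_n$. The idea is to rescale the ball in the Steiner formula together with the body. The ball then flattens to a disc, and adding a disc acts on each cross-section separately.

\begin{lemma}
\label{lem:sections}
Let $d \geq 2$ and suppose that $C_n \to C$ in $\fC_d$. Let $T_n := \diag (a_n, b_n, \ldots, b_n)$, where $a_n, b_n > 0$ and $b_n / a_n \to 0$. Then, for $1 \leq k \leq d$,
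\[
\lim_{n \to \infty} \frac{V_k (T_n C_n)}{a_n b_n^{k-1}} = \int_\R V_{k-1} ( C|_t ) \ud t < \infty .
\]
\end{lemma}

\begin{proof}
Fix $r > 0$, and let $E_n := b_n T_n^{-1} \cB_d = \diag ( b_n / a_n, 1, \ldots, 1 ) \cB_d$. Since $\det T_n = a_n b_n^{d-1}$, the Steiner formula gives
\begin{equation}
\label{eq:poly-n}
V_d ( C_n + r E_n ) = \frac{V_d ( T_n C_n + r b_n \cB_d )}{a_n b_n^{d-1}} = \sum_{k=0}^d r^{d-k} \kappa_{d-k} \frac{V_k (T_n C_n)}{a_n b_n^{k-1}} .
\end{equation}
The ellipsoids $E_n$ converge to the disc $D := \{ 0 \} \times \cB_{d-1}$, so the left-hand side converges to $V_d ( C + r D )$. Now $(C + rD)|_t = C|_t + r \cB_{d-1}$. Hence, by Fubini's theorem and the Steiner formula in $\R^{d-1}$,
\begin{equation}
\label{eq:poly-limit}
V_d ( C + r D ) = \int_\R V_{d-1} ( C|_t + r \cB_{d-1} ) \ud t = \int_\R \, \sum_{k=1}^d r^{d-k} \kappa_{d-k} V_{k-1} ( C|_t ) \ud t .
\end{equation}
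The coefficients of a polynomial of degree at most $d$ are fixed linear combinations of its values at $r = 1, \ldots, d+1$. Therefore each function $t \mapsto V_{k-1} (C|_t)$ is integrable, and the coefficient of $r^{d-k}$ in~\eqref{eq:poly-n} converges to that in~\eqref{eq:poly-limit}.
\end{proof}

\begin{remark}
Up to a constant, the limit is the mixed volume of $k$ copies of $C$ and $d-k$ copies of $D$. The lemma is thus an instance of the classical continuity and affine covariance of mixed volumes~\cite[\S 5.1]{schneider}, and we claim no novelty for it as a piece of convex geometry.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:lil} and~\ref{thm:constants}, apart from the value of $\lambda_2$]
If $d=1$, then $V_1 (\cH_n) = \max_{i \leq n} S_i - \min_{i \leq n} S_i$, and $V_1 (\cH_n) / n \to \| \mu \|$ a.s.\ by the strong law. So let $d \geq 2$, fix $k$, and put
\[
\xi_n := \frac{V_k (\cH_n)}{n \ell(n)^{k-1}}, \qquad
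J (f) := \| \mu \| \int_0^1 V_{k-1} \bigl( \Sigmap^{1/2} ( H(f)|_t ) \bigr) \ud t .
\]
Note that $H ( \Sigmap^{1/2} f )|_t = \Sigmap^{1/2} ( H(f)|_t )$. Lemma~\ref{lem:sections}, with $a_n = \| \mu \| n$ and $b_n = \ell (n)$, therefore shows that
\[
\xi_n \to J(f) < \infty \ \text{ along any subsequence on which } K_n \to H ( \Sigmap^{1/2} f ) .
\]
Work on the almost-sure event of Proposition~\ref{prop:hull}. Every $f \in U_{d-1}$ has such a subsequence, so $\limsup_n \xi_n \geq J(f)$. Conversely, a subsequence along which $\xi_n$ tends to its $\limsup$ has a further subsequence of this kind, for some $f \in U_{d-1}$. Hence
\[
\limsup_{n \to \infty} \xi_n = \max_{f \in U_{d-1}} J(f) < \infty ,
\]
which proves~\eqref{eq:lil} and~\eqref{eq:constant}.

Next we determine when the constant is positive. The set $\Sigmap^{1/2} ( H(f)|_t )$ has dimension at most $\rank \Sigmap$, so $J$ vanishes if $k - 1 > \rank \Sigmap$. In the other direction, take $f_0 (t) := c ( t^2, \ldots, t^d )$, with $c>0$ small enough that $f_0 \in U_{d-1}$. As $1, t, \ldots, t^d$ are linearly independent, $H(f_0)$ lies in no affine hyperplane, and so it contains a ball. Thus $\Sigmap^{1/2} ( H(f_0)|_t )$ has dimension exactly $\rank \Sigmap$ for all $t$ in some interval, and $J (f_0) > 0$ if $k - 1 \leq \rank \Sigmap$. Finally, $(s,v) \in \R \times \R^{d-1}$ is orthogonal to $L$ exactly when $s Z^\parallel + v^\top Z^\perp = 0$ a.s. Taking the mean and the variance, this holds exactly when $s = 0$ and $\Sigmap v = \0$. Hence $\dim L = 1 + \rank \Sigmap$, and Theorem~\ref{thm:lil} follows.

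For $k = 1$ the integrand in $J(f)$ is identically $1$, which gives Theorem~\ref{thm:constants}(iii). For $k = d$, Fubini's theorem gives $J (f) = \| \mu \| \sqrt{\det \Sigmap} \, V_d ( H(f) )$, and hence the formula in~(ii). We have $\lambda_d \geq V_d ( H(f_0) ) > 0$, and $\lambda_d < \infty$ because $H(f) \subseteq [0,1] \times \cB_{d-1}$ for all $f \in U_{d-1}$.
\end{proof}

\section{The constant in the planar case}
\label{sec:planar}

It remains to show that $\lambda_2 = \sqrt{3}/6$, which also yields~\eqref{eq:area-lil}. Write $\| \cdot \|_2$ for the norm of $L^2 [0,1]$, and set $\fopt (t) := \sqrt{3} \, t (1-t)$.

\begin{theorem}
\label{thm:planar}
Every $f \in U_1$ satisfies $V_2 ( H(f) ) \leq \sqrt{3}/6$, with equality if and only if $f = \pm \fopt$.
\end{theorem}

For $f \in U_1$, write $H(f)|_t = [ \uf (t), \of (t) ]$, so that $\of$ is the least concave majorant of $f$ and $\uf$ is its greatest convex minorant. Both agree with $f$ at $0$ and $1$, and both are continuous, since $H(f)$ is compact and convex. The next lemma says that their derivatives lie on the sphere in $L^2$ that has the segment from $0$ to $f'$ as a diameter.

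\begin{lemma}
\label{lem:sphere}
Let $f \in U_1$. Then $\of$ is affine on each component of $\{ f < \of \}$, and $\uf$ is affine on each component of $\{ f > \uf \}$. Both functions are absolutely continuous, and
\[
\bigl\| \of{}' - \tfrac12 f' \bigr\|_2 = \bigl\| \uf{}' - \tfrac12 f' \bigr\|_2 = \tfrac12 \| f' \|_2 .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$, we need only treat $\of$. Let $G := \{ f < \of \}$, an open subset of $(0,1)$. For $t \in G$, the point $(t, \of (t))$ is not on the graph of $f$, so it is not an extreme point of $H(f)$. It is therefore the midpoint of a segment in $H(f)$, which cannot be vertical, and concavity forces $\of$ to be affine near $t$. So $\of$ is affine on each component of $G$.

Define $p$ to equal $f'$ off $G$, and to equal the average of $f'$ over $I$ on each component $I$ of $G$. Then $p \in L^2$ by Jensen's inequality. For $t \notin G$ we have $\int_0^t p = \int_0^t f' = f(t) = \of (t)$. On the closure of each component, $\int_0^t p$ and $\of (t)$ are affine in $t$ and agree at the endpoints. Hence $\of (t) = \int_0^t p$ for all $t$, so $\of$ is absolutely continuous with derivative $p$.

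The difference $f' - p$ vanishes off $G$ and integrates to zero over each component, where $p$ is constant. Thus $\int_0^1 p \, ( f' - p ) = 0$, which rearranges to $\| p - \frac12 f' \|_2^2 = \frac14 \| f' \|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $w := \of - \uf$. Lemma~\ref{lem:sphere} and the triangle inequality give $\| w' \|_2 \leq \| f' \|_2 \leq 1$. Since $w(0) = w(1) = 0$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:area-bound}
V_2 ( H(f) ) = \int_0^1 w(t) \ud t = \int_0^1 \bigl( \tfrac12 - t \bigr) w'(t) \ud t \leq \frac{\| w' \|_2}{\sqrt{12}} \leq \frac{\sqrt{3}}{6} .
\end{equation}
The functions $\pm \fopt$ belong to $U_1$ and have $w = \fopt$, whose integral is $\sqrt{3}/6$. This proves that $\lambda_2 = \sqrt{3}/6$, and so completes the proof of Theorem~\ref{thm:constants}.

For uniqueness, equality in~\eqref{eq:area-bound} forces $w = \fopt$. The open sets $\{ f < \of \}$ and $\{ f > \uf \}$ then cover $(0,1)$, because $w > 0$ there. They are disjoint, because $w$ would be affine near any common point. So one of them is empty, and after a change of sign we may assume that $f = \of$. Then $f$ is concave, $\uf (t) = t f(1)$, and $f(t) = \fopt (t) + t f(1)$. Finally, $1 \geq \| f' \|_2^2 = 1 + f(1)^2$ gives $f = \fopt$.
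\end{proof}

\begin{remark}
The orthogonality of $\of{}'$ and $f' - \of{}'$ is a classical fact from isotonic regression~\cite{bbbb}. Our use of it is close in spirit to the symmetrization in~\cite[\S 5.3]{cssw}, where the graph of a bridge is reflected face by face to give two functions with the same energy as $f$ and with integrals $\int (2 \of - f)$ and $\int (f - 2 \uf)$. Lemma~\ref{lem:sphere} says that $2 \of - f$ and $f - 2 \uf$ themselves have the same energy as $f$, so neither the reflections nor the reductions are needed. The Cauchy--Schwarz step in~\eqref{eq:area-bound} is a standard one, and a version of it appears in~\cite[\S 5.4]{cssw}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{av}
A.~Akopyan and V.~Vysotsky, Large deviations of convex hulls of planar random walks and Brownian motions. \emph{Ann. H. Lebesgue} \textbf{4} (2021) 1163--1201.

\bibitem{bbbb}
R.E.~Barlow, D.J.~Bartholomew, J.M.~Bremner and H.D.~Brunk, \emph{Statistical Inference under Order Restrictions}. Wiley, London, 1972.

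\bibitem{css}
W.~Cygan, N.~Sandri\'c and S.~\v{S}ebek, Convex hulls of stable random walks. \emph{Electron. J. Probab.} \textbf{27} (2022); arXiv:2202.12579.

\bibitem{cssw}
W.~Cygan, N.~Sandri\'c, S.~\v{S}ebek and A.R.~Wade, Iterated-logarithm laws for convex hulls of random walks with drift. \emph{Trans. Amer. Math. Soc.} \textbf{377} (2024) 6695--6724; arXiv:2307.10027.

\bibitem{einmahl}
U.~Einmahl, Strong invariance principles for partial sums of independent random vectors. \emph{Ann. Probab.} \textbf{15} (1987) 1419--1440.

\bibitem{khoshnevisan}
D.~Khoshnevisan, Local asymptotic laws for the Brownian convex hull. \emph{Probab. Theory Related Fields} \textbf{93} (1992) 377--392.

\bibitem{levy}
P.~L\'evy, Le caract\`ere universel de la courbe du mouvement brownien et la loi du logarithme it\'er\'e. \emph{Rend. Circ. Mat. Palermo (2)} \textbf{4} (1955) 337--366.

\bibitem{majumdar}
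S.N.~Majumdar, A.~Comtet and J.~Randon-Furling, Random convex hulls and extreme value statistics. \emph{J. Stat. Phys.} \textbf{138} (2010) 955--1009.

\bibitem{philipp}
W.~Philipp, Almost sure invariance principles for sums of $B$-valued random variables. In \emph{Probability in Banach Spaces II}, Lecture Notes in Math. \textbf{709}, Springer, Berlin, 1979, pp.~171--193.

\bibitem{schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}. 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{strassen}
V.~Strassen, An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{3} (1964) 211--226.

\bibitem{vysotsky}
V.~Vysotsky, The isoperimetric problem for convex hulls and the large deviations rate functionals of random walks. arXiv:2306.12359.

\bibitem{wx}
A.R.~Wade and C.~Xu, Convex hulls of random walks and their scaling limits. \emph{Stochastic Process. Appl.} \textbf{125} (2015) 4300--4320.

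\end{thebibliography}

\end{document}
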